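# A Tight Deterministic Approximation for Unconstrained Submodular Maximization in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the maximization of a non-negative, possibly non-monotone submodular function over all subsets of an $n$-element ground set. The optimal approximation ratio for this problem is $1/2$. A randomized algorithm attains it with $\mathcal O(n)$ value queries, whereas the best known deterministic algorithm attaining it, due to Buchbinder and Feldman, needs $\mathcal O(n^2)$ queries. We give a deterministic algorithm with ratio exactly $1/2$ that uses $\mathcal O(n\log^4 n)$ queries and arithmetic operations. Both the ratio and, up to the polylogarithmic factor, the number of queries are best possible. The algorithm grows many weighted double-greedy solutions at once. It groups them into bundles that share their accepted elements, which lets it balance the losses of different solutions with exponentially fine precision while leaving each element undecided in only $\mathcal O(\log^2 n)$ of them. As a consequence, we also obtain the tight $3/4$ ratio for two-player submodular welfare deterministically in nearly linear time.

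## 1 Introduction

Submodular functions model diminishing returns, and maximizing them is a common task in combinatorial optimization and machine learning. The most basic version is *unconstrained submodular maximization* (USM): given value-oracle access to a non-negative submodular function $f$, find a set of maximum value. USM contains Max-Cut and Max-DiCut. It is also a standard subroutine in algorithms for constrained non-monotone problems [12, 19].

The approximability of USM is well understood. Feige et al. [11] proved that any constant ratio above $1/2$ requires exponentially many queries. Buchbinder et al. [4] matched this bound with the randomized double greedy algorithm, which makes $\mathcal O(n)$ queries. The deterministic version of their algorithm has ratio only $1/3$.

Buchbinder and Feldman [3] later achieved $1/2$ deterministically, at the price of $\mathcal O(n^2)$ queries, and asked whether the number of queries of their deterministic algorithms can be reduced. To our knowledge, the quadratic bound has not been improved. The faster deterministic algorithms listed in Table 1 all give up part of the ratio. It has therefore remained open whether one algorithm for USM can be deterministic, tight and nearly linear.

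In this paper we show that it can. We first present BundleGreedy (Alg. 1), whose additive error decreases exponentially in a parameter $m$ while its cost grows only as $\mathcal O(nm^4)$. We then present BundleGreedyExact (Alg. 2), which calls BundleGreedy twice with $m=\mathcal O(\log n)$ and removes the error. It returns a set $S^*$ with

$$f(S^*)\ \ge\ \tfrac12\max_S f(S)+\tfrac14\big(f(\emptyset)+f(\mathcal N)\big),$$

where $\mathcal N$ is the ground set, in $\mathcal O(n\log^4 n)$ time. This is the same guarantee that randomized double greedy gives in expectation.

**Table 1: Approximation for unconstrained submodular maximization**

| Algorithms | Ratio | Value queries | Type |
|---|---|---|---|
| Feige et al. [11] | $1/3-\epsilon$ | $\mathrm{poly}(n,1/\epsilon)$ | Deterministic |
| Buchbinder et al. [4] | $1/3$ | $\mathcal O(n)$ | Deterministic |
| Buchbinder et al. [4] | $1/2$ | $\mathcal O(n)$ | Randomized |
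| Dobzinski and Mor [9] | $2/5-\epsilon$ | $\mathcal O((n/\epsilon)\log n)$ | Deterministic |
| Buchbinder and Feldman [3] (see also [16]) | $1/2-\epsilon$ | $\mathcal O(n/\epsilon)$ | Deterministic |
| Buchbinder and Feldman [3] | $1/2$ | $\mathcal O(n^2)$ | Deterministic |
| **BundleGreedyExact (Alg. 2)** | $1/2$ | $\mathcal O(n\log^4 n)$ | Deterministic |

As in [3], we maintain a weighted list of double-greedy states. Some states accept the current element and others reject it, and the weights on the two sides must be balanced accurately. The algorithm of [3] balances them by splitting a state for each element. Every later element is then evaluated in all the new states, which causes the quadratic cost.

Our framework differs in two ways. First, a state may *postpone* an element. The cost is then governed by the number of states in which each element is undecided, and the total number of states does not matter. Second, states come in *bundles* of $m$ copies, with weights proportional to $1/2,1/4,1/8,\dots$, which share their set of accepted elements. The loss bound for rejecting an element depends only on that shared set. So the copies supply exact binary digits for balancing, however much they differ in the elements they have rejected, and no state has to be split during a pass over the ground set.

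### 1.1 Related Work

The closest work is [3] and [4]. Our potential function and Lemma 1 come from the analysis of double greedy in [4]. From [3] we take the explicit weighted list of states and the requirement that the total gain pay for the loss whether or not the current element is optimal. Lemma 2 uses the pipage rounding technique of Ageev and Sviridenko [2], and Section 4 uses the familiar device of guessing one element.

On the deterministic side, Huang and Borodin [13] showed that a broad class of myopic algorithms resembling double greedy cannot reach $1/2$. The $\mathcal O(n/\epsilon)$ bound in Table 1 is linear for fixed $\epsilon$. However, guessing an element is guaranteed to absorb only a relative error of order $1/n$, and at that accuracy the bound is quadratic again. The construction of [3] is still used in recent work, including the deterministic $0.401$-approximation under a matroid constraint [6].

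Other studies limit the adaptivity of USM algorithms. Randomized algorithms achieve $1/2-\epsilon$ in few rounds [5, 20]. Adamczyk et al. [1] construct a polynomial-size universal family of sets with ratio $1/4-\epsilon$. These results do not give the exact ratio $1/2$.

Exactness can be expensive for deterministic algorithms. For monotone maximization under a cardinality constraint, achieving exactly $1-1/e$ deterministically requires $\Omega(n^{4/3})$ queries [10], although $1-1/e-\epsilon$ is attainable with linearly many [14, 15]. Our result shows that USM has no such polynomial gap.

## 2 Preliminaries

Let $\mathcal N$ be a ground set with $|\mathcal N|=n\ge2$. A function $f:2^{\mathcal N}\to\mathbb R$ is submodular if $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq\mathcal N$. We write $X+e$ for $X\cup\{e\}$, $Y-e$ for $Y\setminus\{e\}$, and $[h]$ for $\{1,\dots,h\}$. We fix a maximizer $O$ of $f$. Non-negativity of $f$ is needed only to turn our final inequality into a ratio.

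Running time counts oracle calls and arithmetic operations on reals at unit cost. A set is specified by a pointer to an earlier set together with one element added or removed. The query bounds do not depend on this convention.

A *state* is a triple $(X,Y,w)$ with $X\subseteq Y\subseteq\mathcal N$ and weight $w>0$. The elements of $Y\setminus X$ are *open* in the state, and the state is *closed* if $X=Y$. *Accepting* an open element $e$ replaces $X$ by $X+e$, and *rejecting* it replaces $Y$ by $Y-e$. The corresponding gains are

$$a(e,X)=f(X+e)-f(X),\qquad b(e,Y)=f(Y-e)-f(Y).$$

Let $\Delta=\max_{e\in\mathcal N}\max\{a(e,\emptyset),\,b(e,\mathcal N)\}$. By submodularity, for every $X\subseteq Y$ and $e\in Y\setminus X$,

$$a(e,X)+b(e,Y)\ge0,\qquad a(e,X)\le\Delta,\qquad b(e,Y)\le\Delta. \tag{1}$$

In particular, $\Delta\ge0$. For the analysis only, define

$$\varphi(X,Y)=f(X)+f(Y)+2f\big((O\cup X)\cap Y\big).$$

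Note that

$$\varphi(\emptyset,\mathcal N)=2f(O)+f(\emptyset)+f(\mathcal N),\qquad \varphi(S,S)=4f(S). \tag{2}$$

**Lemma 1** ([4]). *For $X\subseteq Y$ and $e\in Y\setminus X$,*

$$\begin{aligned}\varphi(X+e,Y)-\varphi(X,Y)&\ge a(e,X)-2b(e,Y)\cdot\mathbf 1[e\notin O],\\ \varphi(X,Y-e)-\varphi(X,Y)&\ge b(e,Y)-2a(e,X)\cdot\mathbf 1[e\in O].\end{aligned}$$

A proof is included in Appendix A.1 for completeness.

## 3 The BundleGreedy Algorithm

BundleGreedy takes an initial pair $X_0\subseteq Y_0$ and an integer $m\ge2$. It makes $m+1$ passes over the ground set. At the start of a pass, it turns each state that is not closed into a bundle. It then examines each element once, jointly for all bundles in which that element is open. At the end of the pass, the copies in each bundle become separate states.

**Definition 1.** Let $\lambda_i=2^{-i}$ for $i<m$, and let $\lambda_m=2^{1-m}$. Thus $\sum_i\lambda_i=1$, every $\lambda_i\le1/2$, and $\lambda_{i+1}\ge\lambda_i/2$ for $i<m$.

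The *bundle* $s$ formed from a state $(X,Y,w)$ consists of the $m$ *copies* $(X_s,Y_{s,i},w_s\lambda_i)$, $i\in[m]$. Here $w_s=w$, and initially $X_s=X$ and $Y_{s,i}=Y$. The set $X_s$ is common to all copies throughout the pass. We let $U_s=Y\setminus X$ be the set of elements that are open when the bundle is formed.

When an element $e\in U_s$ is examined, it is still open in all copies of $s$. At that moment we define

$$\alpha_s=w_s\,a(e,X_s),\qquad \beta_{s,i}=w_s\lambda_i\,b(e,Y_{s,i}),\qquad \beta_s=\sum\nolimits_{i\in[m]}\beta_{s,i}.$$

A *move* for $e$ is a pair $(T,R)$, where $T$ is a set of such bundles and $R$ is a set of copies $(s,i)$ of such bundles with $s\notin T$. The move accepts $e$ in all copies of the bundles in $T$ and rejects $e$ in the copies in $R$.

A move keeps $X_s$ common to the copies of each bundle. By (1),

$$\lambda_i\alpha_s+\beta_{s,i}\ge0,\qquad \alpha_s+\beta_s\ge0,\qquad \alpha_s\le w_s\Delta. \tag{3}$$

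> **Algorithm 1:** $\mathsf{BundleGreedy}(X_0,Y_0,m)$
>
> 1. Compute $\Delta$. Set $\theta_j\gets2^{-j}\Delta$ for $j\in[m]$, $\ \mathcal L\gets\{(X_0,Y_0,1)\}$ and $\mathcal F\gets\emptyset$.
> 2. **for** $t=1,\dots,m+1$ **do**
> 3. &emsp;Move the closed states of $\mathcal L$ to $\mathcal F$, and form a bundle from each remaining state.
> 4. &emsp;**foreach** $e\in\mathcal N$ **do**
> 5. &emsp;&emsp;$\mathcal K_j\gets\emptyset$ for all $j\in[m]$.
> 6. &emsp;&emsp;**foreach** bundle $s$ with $e\in U_s$ **do**
> 7. &emsp;&emsp;&emsp;**if** $\alpha_s\ge2\beta_s$ **then** accept $e$ in all copies of $s$;
> 8. &emsp;&emsp;&emsp;**else if** $\beta_s\ge2\alpha_s$ or $\alpha_s\le2^{-m}\Delta$ **then** reject $e$ in all copies of $s$;
> 9. &emsp;&emsp;&emsp;**else** add $s$ to the class $\mathcal K_j$ for which $\theta_j<\alpha_s\le2\theta_j$.
> 10. &emsp;&emsp;**foreach** $j$ with $|\mathcal K_j|\ge48$ **do** apply the move of Lemma 3 to $\mathcal K_j$.
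> 11. &emsp;$\mathcal L\gets$ all copies of all bundles, regarded as separate states.
> 12. **return** the set $X$ of largest value among the states $(X,Y,w)$ in $\mathcal L\cup\mathcal F$.

Both $\mathcal L$ and $\mathcal F$ are lists, and equal states are not merged. The total weight is always $1$, so $\alpha_s\le\Delta$ and the class in Line 9 exists. A class with fewer than 48 bundles postpones $e$.

To analyze the algorithm, let $\Phi$ be the sum of $w\,\varphi(X,Y)$ over all current states, including the copies in bundles and the states in $\mathcal F$. Forming or dissolving a bundle does not change $\Phi$. For a move $(T,R)$, put

$$G=\sum_{s\in T}\alpha_s+\sum_{(s,i)\in R}\beta_{s,i},\qquad A=\sum_{(s,i)\in R}\lambda_i\alpha_s,\qquad B=\sum_{s\in T}\beta_s .$$

By Lemma 1, the move changes $\Phi$ by at least $G-2A$ if $e\in O$, and by at least $G-2B$ otherwise. In both cases,

$$\text{the change in }\Phi\text{ is at least }\ G-2\max\{A,B\}. \tag{4}$$

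We therefore want $A$ and $B$ to be almost equal. The contributions $\lambda_i\alpha_s$ of a bundle to $A$ have known ratios, because its copies share $X_s$. The gains $\beta_{s,i}$, in contrast, may vary with $i$ in an uncontrolled way. The next lemma shows that a constant number of comparable bundles can nevertheless simulate a fractional rejection, with an error that is exponentially small in $m$.

**Lemma 2.** *Let $\theta>0$ and $\rho\in[1/4,3/4]$. Let $C$ be a set of 16 bundles with $\theta<\alpha_s\le2\theta$ for all $s\in C$. In $\mathcal O(m)$ operations one can find $R_C\subseteq C\times[m]$ such that*

$$\sum_{(s,i)\in R_C}\lambda_i\alpha_s\le\rho\sum_{s\in C}\alpha_s+2\theta\lambda_m,\qquad \sum_{(s,i)\in R_C}\beta_{s,i}\ge\rho\sum_{s\in C}\beta_s-2\theta\lambda_m .$$

Intuitively, we round the copies from heavy to light and let each level absorb the rounding error of the previous one. Since $\rho$ is bounded away from $0$ and $1$, we can always round in either direction, so we choose the direction that does not reduce the gain. The proof is in Appendix A.2.

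With Lemma 2, a large class can decide $e$ in all but a constant number of its bundles.

**Lemma 3.** *Let $\theta>0$, and let $\mathcal K$ be a set of $k\ge48$ bundles, each satisfying $\theta<\alpha_s\le2\theta$ and $\alpha_s/2<\beta_s<2\alpha_s$. In $\mathcal O(k\log k+m)$ operations one can find a move on $\mathcal K$ that decreases $\Phi$ by at most $6\theta\lambda_m$ and leaves $e$ open in copies of at most 16 bundles of $\mathcal K$.*

The move sorts the bundles by $\alpha_s/\beta_s$. It accepts $e$ in a suffix of this order, rejects $e$ in the middle part, and uses the first 16 bundles to make $A$ almost equal to $B$. The proof is in Appendix A.3.

Every bundle that reaches Line 9 satisfies the conditions of Lemma 3 with $\theta=\theta_j$, so Line 10 is well defined. Combining the classes gives the following bound, which is proved in Appendix A.4.

**Lemma 4.** *Suppose that in some pass $e\in U_s$ for at most $q$ bundles $s$. Then Lines 5–10 for $e$ decrease $\Phi$ by at most $(2q+12)\,2^{-m}\Delta$. Afterwards, $e$ is open in at most $47m^2$ copies.*

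The second bound does not depend on $q$, so the cost does not compound from pass to pass. We can now bound the performance of BundleGreedy.

**Theorem 1.** *For every submodular $f$, every $X_0\subseteq Y_0$ and every $m\ge2$, $\mathsf{BundleGreedy}$ returns a set $S$ with*

$$4f(S)\ \ge\ \varphi(X_0,Y_0)-159\,n\,m^3\,2^{-m}\Delta,$$

*using $\mathcal O(nm^4)$ value queries and arithmetic operations.*

**Proof.** At the start of pass $t$, the following two properties hold.

1. Every state in $\mathcal L$ has weight at most $2^{1-t}$.
2. Every element is open in at most $47m^2$ states of $\mathcal L$.

Both are clear for $t=1$. The first is preserved because $\lambda_i\le1/2$. The second is preserved by Lemma 4, since the status of $e$ changes only while $e$ is examined.

In pass $m+1$, property 1 and (3) give $\alpha_s\le2^{-m}\Delta$ for every bundle and every element. Hence Line 9 is never reached in this pass, and all states are closed when the algorithm ends. Their weights sum to $1$, so by (2) the final value of $\Phi$ is at most $4f(S)$.

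Initially, $\Phi=\varphi(X_0,Y_0)$. By property 2 and Lemma 4 with $q=47m^2$, examining one element in one pass decreases $\Phi$ by at most

$$(94m^2+12)\,2^{-m}\Delta\le106\,m^2\,2^{-m}\Delta.$$

There are $n(m+1)\le\frac32nm$ such examinations, which proves the inequality.

It remains to bound the cost. Computing $\Delta$ takes $\mathcal O(n)$ queries. We store each list $U_s$ and, for each $e$, the list of bundles with $e\in U_s$. In each pass, property 2 gives $\sum_s|U_s|\le47m^2n$.

For one pair $(s,e)$ with $e\in U_s$, it takes $\mathcal O(m)$ queries and operations to compute $\alpha_s$ and the $\beta_{s,i}$, find the class, update the copies, and record where $e$ remains open. Line 10 takes $\mathcal O(m^2\log m)$ further operations per element.

Every bundle has $U_s\neq\emptyset$, so a pass has at most $47m^2n$ bundles and $47m^3n$ copies. Creating these copies, and evaluating those that become closed, therefore costs $\mathcal O(nm^3)$. Each pass thus costs $\mathcal O(nm^3)$, and the total is $\mathcal O(nm^4)$. $\square$

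## 4 The BundleGreedyExact Algorithm

BundleGreedy still has a small additive error. BundleGreedyExact removes it by trying both decisions for an element that attains $\Delta$.

> **Algorithm 2:** $\mathsf{BundleGreedyExact}(\mathcal N,f)$
>
> 1. Find $u\in\mathcal N$ with $\max\{a(u,\emptyset),b(u,\mathcal N)\}=\Delta$.
> 2. Let $m$ be the least integer $m\ge2$ with $2^m\ge500\,n\,m^3$.
> 3. $S_1\gets\mathsf{BundleGreedy}(\{u\},\mathcal N,m)$.
> 4. $S_2\gets\mathsf{BundleGreedy}(\emptyset,\mathcal N-u,m)$.
> 5. **return** the set $S^*\in\{S_1,S_2\}$ of larger value.

One of the two starting points has potential at least $\Delta/3$ above that of $(\emptyset,\mathcal N)$.

**Lemma 5.** $\max\{\varphi(\{u\},\mathcal N),\ \varphi(\emptyset,\mathcal N-u)\}\ge\varphi(\emptyset,\mathcal N)+\Delta/3$.

**Proof.** Write $a=a(u,\emptyset)$ and $b=b(u,\mathcal N)$, and suppose first that $u\in O$. By Lemma 1, accepting $u$ increases $\varphi$ by at least $a$, and rejecting $u$ increases it by at least $b-2a$. The larger increase is at least $a$. It is also at least the convex combination $\frac23a+\frac13(b-2a)=b/3$. Since $\max\{a,b\}=\Delta\ge0$, it is at least $\Delta/3$.

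If $u\notin O$, the two increases are at least $a-2b$ and $b$, and the same argument applies with $a$ and $b$ exchanged. $\square$

**Theorem 2.** *For every submodular $f$, the deterministic algorithm $\mathsf{BundleGreedyExact}$ returns a set $S^*$ with*

$$f(S^*)\ \ge\ \frac{f(O)}2+\frac{f(\emptyset)+f(\mathcal N)}4,$$

*using $\mathcal O(n\log^4n)$ value queries and arithmetic operations. In particular, its approximation ratio for non-negative $f$ is $1/2$.*

**Proof.** By the choice of $m$, the error term in Theorem 1 is at most $\frac{159}{500}\Delta\le\Delta/3$. Applying Theorem 1 to the better starting point of Lemma 5 gives

$$4f(S^*)\ \ge\ \varphi(\emptyset,\mathcal N)+\Delta/3-\Delta/3\ =\ 2f(O)+f(\emptyset)+f(\mathcal N).$$

For the cost, note that $2^{h/2}\ge500h^3$ for all integers $h\ge54$, and that $2^{h/2}\ge n$ for $h\ge2\log_2n$. Hence $m\le\max\{54,\lceil2\log_2n\rceil\}$, and Theorem 1 gives the stated bound. $\square$

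The ratio in Theorem 2 is optimal by [11]. The number of queries is optimal up to the factor $\log^4n$: Appendix B shows that every deterministic $1/2$-approximation makes at least $n/4-2$ queries.

**Extensions:** In two-player submodular welfare, the items in $\mathcal N$ are divided between two players with non-negative monotone submodular utilities $f_1$ and $f_2$. Following [4], apply Alg. 2 to the submodular function $f(S)=f_1(S)+f_2(\mathcal N\setminus S)$. By non-negativity and monotonicity,

$$f(\emptyset)+f(\mathcal N)\ge f_2(\mathcal N)+f_1(\mathcal N)\ge f(O).$$

Theorem 2 therefore gives a deterministic $3/4$-approximation with $\mathcal O(n\log^4n)$ queries. The same reduction applied to [3] needs $\mathcal O(n^2)$ queries, and the ratio $3/4$ is optimal in the value oracle model [17].

## 5 Conclusion and Discussion

We have shown that the full guarantee of randomized double greedy can be obtained deterministically with only a polylogarithmic overhead. This determines the deterministic query complexity of the tight $1/2$-approximation for USM as $\tilde\Theta(n)$. The method lets states postpone elements, and it uses copies with a shared accepted set to balance losses precisely.

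Our constants are large, so the improvement over [3] is asymptotic and we make no claim about practical speed. We also do not obtain a strictly linear bound. The four logarithmic factors come from the passes, the classes, the copies in which an element remains open, and the copies evaluated in the following pass. Whether $\mathcal O(n)$ deterministic queries suffice for the exact ratio remains open. It would also be interesting to find an analogue of bundles for Submodular Max-SAT [4] and for Max-SAT-type greedy rules [18], where the loss of a decision depends on both sides of the state.

## Appendix A: Missing Proofs

### A.1 Proof of Lemma 1

Let $O'=(O\cup X)\cap Y$. Then $X\subseteq O'\subseteq Y$, and since $e\in Y\setminus X$, we have $e\in O'$ if and only if $e\in O$.

Accepting $e$ changes $f(X)$ by $a(e,X)$ and does not change $Y$. If $e\in O$, then $O'$ does not change either. Otherwise $O'$ becomes $O'+e$. As $O'\subseteq Y-e$, submodularity gives

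$$f(O'+e)-f(O')\ge f(Y)-f(Y-e)=-b(e,Y).$$

Rejecting $e$ changes $f(Y)$ by $b(e,Y)$ and does not change $X$. If $e\notin O$, then $O'$ does not change either. Otherwise $O'$ becomes $O'-e$. As $X\subseteq O'-e$, submodularity gives

$$f(O'-e)-f(O')\ge f(X)-f(X+e)=-a(e,X).$$

The two inequalities follow from the definition of $\varphi$. $\square$

### A.2 Proof of Lemma 2

Put $\sigma_{s,i}=\lambda_i\alpha_s$, so that $\lambda_i\theta<\sigma_{s,i}\le2\lambda_i\theta$. For $z\in[0,1]^{C\times[m]}$, define

$$\mathrm{size}(z)=\sum_{s,i}z_{s,i}\,\sigma_{s,i},\qquad \mathrm{gain}(z)=\sum_{s,i}z_{s,i}\,\beta_{s,i}.$$

We call the 16 coordinates $z_{s,i}$, $s\in C$, *level $i$*. Start with all coordinates equal to $\rho$. Then $\mathrm{size}(z)=\rho\sum_{s\in C}\alpha_s$ and $\mathrm{gain}(z)=\rho\sum_{s\in C}\beta_s$.

We process the levels $i=1,\dots,m$ in order, preserving the size and never decreasing the gain. When we start level $i$, all earlier levels are integral, level $i$ lies in $[0,1]^{16}$, and all later levels equal $\rho$. Level $i$ is processed in two steps.

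*Step 1.* Suppose that level $i$ has two fractional coordinates $z_{s,i}$ and $z_{s',i}$. Add $\tau/\sigma_{s,i}$ to the first and subtract $\tau/\sigma_{s',i}$ from the second. This preserves the size and changes the gain linearly in $\tau$. Choose the sign of $\tau$ so that the gain does not decrease, and increase $|\tau|$ until one of the two coordinates reaches $0$ or $1$. After at most 15 repetitions, level $i$ has at most one fractional coordinate.

*Step 2.* Suppose that $i<m$ and a fractional coordinate $z_{s,i}$ remains. Let

$$\kappa=\frac{\sigma_{s,i}}{\sum_{s'\in C}\sigma_{s',i+1}}\le\frac{2\lambda_i\theta}{16\lambda_{i+1}\theta}\le\frac14 .$$

Add $\tau$ to $z_{s,i}$ and subtract $\kappa\tau$ from every coordinate of level $i+1$. Again the size is preserved and the gain changes linearly in $\tau$. The two values $\tau=-z_{s,i}$ and $\tau=1-z_{s,i}$ have opposite signs, so one of them does not decrease the gain. We choose that value.

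Level $i$ is now integral. Each coordinate of level $i+1$ has moved from $\rho\in[1/4,3/4]$ by at most $1/4$, so it lies in $[0,1]$. This establishes the invariant for level $i+1$.

After level $m$ has been processed, at most one fractional coordinate $z_{s,m}$ remains, and we round it up to $1$. The size increases by at most $\sigma_{s,m}\le2\theta\lambda_m$. By (3), $\beta_{s,m}\ge-\sigma_{s,m}$, so the gain decreases by at most $2\theta\lambda_m$.

Let $R_C$ be the set of coordinates equal to $1$. It satisfies both required inequalities. Each level takes $\mathcal O(1)$ operations. $\square$

### A.3 Proof of Lemma 3

All $\alpha_s$ and $\beta_s$ with $s\in\mathcal K$ are positive. Number the bundles $1,\dots,k$ in non-decreasing order of $\alpha_s/\beta_s$. Let $C=\{1,\dots,16\}$ and $A_0=\sum_{s\in C}\alpha_s$, so that $16\theta<A_0\le32\theta$. For $16\le\ell\le k$, define

$$h(\ell)=\frac{A_0}2+\sum_{16<s\le\ell}\alpha_s-\sum_{s>\ell}\beta_s .$$

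There are at least 32 bundles outside $C$, and each has $\beta_s>\theta/2$. Hence $h(16)<0$. Clearly $h(k)>0$. Moreover,

$$0<h(\ell)-h(\ell-1)=\alpha_\ell+\beta_\ell<6\theta\qquad(16<\ell\le k).$$

So some $\ell$ satisfies $|h(\ell)|\le3\theta$. Fix this $\ell$ and put $\rho=\frac12-h(\ell)/A_0$. Since $|h(\ell)|/A_0\le3/16$, we have $\rho\in[1/4,3/4]$. By the choice of $\rho$,

$$\rho A_0+\sum_{16<s\le\ell}\alpha_s=\sum_{s>\ell}\beta_s. \tag{5}$$

Let $T=\{s:s>\ell\}$. Let $R$ consist of all copies of the bundles $s$ with $16<s\le\ell$, together with the set $R_C$ given by Lemma 2 for this $\rho$. The move $(T,R)$ leaves $e$ open only in copies of bundles in $C$.

The right-hand side of (5) is the quantity $B$ of this move, and $B\ge0$. By (5) and the first inequality of Lemma 2,

$$A\le B+2\theta\lambda_m. \tag{6}$$

Let $r=\alpha_\ell/\beta_\ell>0$. By the ordering, $\alpha_s\ge r\beta_s$ for $s>\ell$, and $\beta_s\ge\alpha_s/r$ for $s\le\ell$. The second inequality of Lemma 2 and (5) now give

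$$\begin{aligned}
G&\ge\sum_{s>\ell}\alpha_s+\rho\sum_{s\in C}\beta_s+\sum_{16<s\le\ell}\beta_s-2\theta\lambda_m\\
&\ge r\sum_{s>\ell}\beta_s+\frac1r\Big(\rho A_0+\sum_{16<s\le\ell}\alpha_s\Big)-2\theta\lambda_m\\
&=\Big(r+\frac1r\Big)B-2\theta\lambda_m\ \ge\ 2B-2\theta\lambda_m .
\end{aligned}$$

Together with (6), this yields $G-2\max\{A,B\}\ge-6\theta\lambda_m$. The bound on $\Phi$ follows from (4).

The cost is that of sorting, one scan of $h$, and one application of Lemma 2, where the fully accepted and fully rejected bundles are listed by their indices. $\square$

### A.4 Proof of Lemma 4

Lines 7, 8 and 10 apply moves to disjoint sets of bundles, so their effects on $\Phi$ add up. We bound each effect separately.

*Line 7.* Here $\alpha_s\ge2\beta_s$. Together with $\alpha_s+\beta_s\ge0$, this implies $\alpha_s\ge0$. By (4), $\Phi$ changes by at least $\alpha_s-2\max\{0,\beta_s\}\ge0$.

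*Line 8 with $\beta_s\ge2\alpha_s$.* In the same way $\beta_s\ge0$, and $\Phi$ changes by at least $\beta_s-2\max\{\alpha_s,0\}\ge0$.

*Line 8 otherwise.* Now $\alpha_s<2\beta_s$ and $\beta_s<2\alpha_s$, which forces $\alpha_s,\beta_s>0$. We also have $\alpha_s\le2^{-m}\Delta$. So $\Phi$ changes by at least $\beta_s-2\alpha_s\ge-2\cdot2^{-m}\Delta$. There are at most $q$ such bundles.

*Line 10.* By Lemma 3, the total decrease over all classes is at most

$$\sum_{j\in[m]}6\theta_j\lambda_m\le6\Delta\cdot2^{1-m}=12\cdot2^{-m}\Delta .$$

Adding these bounds proves the first claim.

For the second claim, $e$ can remain open only in bundles that were put into a class. A class with fewer than 48 bundles contributes at most 47 such bundles, and any other class contributes at most 16 by Lemma 3. There are $m$ classes and each bundle has $m$ copies, so $e$ remains open in at most $47m^2$ copies. $\square$

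## Appendix B: A Linear Lower Bound

The following routine argument shows that Theorem 2 is optimal up to its polylogarithmic factor. It combines the extreme-point argument of Beck and Fiala [7] with a perturbation that the queries cannot detect, as used for minimization in [8]. Lower bounds of order $n/\log n$ that also apply to randomized algorithms appear in [15].

**Theorem 3.** *Every deterministic $1/2$-approximation algorithm for USM makes at least $n/4-2$ value queries in the worst case.*

**Proof.** Run the algorithm on $f_0(S)=|S|(n-|S|)$, and suppose that it makes $q$ queries. Let $\mathcal S$ consist of the queried sets, the output set and $\mathcal N$. For a vector $x$, write $x(S)=\sum_{e\in S}x_e$. The polytope

$$\{x\in[0,2]^{\mathcal N}:x(S)=|S|\text{ for all }S\in\mathcal S\}$$

contains the all-ones vector. It therefore has a vertex $x$, and at most $q+2$ coordinates of this vertex lie outside $\{0,2\}$.

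Let $y_e=2-x_e$ and define $f(S)=x(S)\cdot y(\mathcal N\setminus S)$. This is the cut function of the digraph with arc weights $x_uy_v\ge0$, so it is non-negative and submodular. It agrees with $f_0$ on $\mathcal S$. The algorithm therefore behaves identically on $f$ and returns a set of value at most $n^2/4$.

Let $Z=\{e:x_e=2\}$. Since $x(\mathcal N)=y(\mathcal N)=n$, we have $x(Z)\ge n-2(q+2)$ and $y(\mathcal N\setminus Z)=n$. A ratio of $1/2$ thus requires

$$\frac{n^2}{4}\ge\frac n2\,(n-2q-4),$$

which is equivalent to $q\ge n/4-2$. $\square$
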